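\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\cand}{\mathrm{and}}
\newcommand{\CSAT}{\mathsf{CSAT}}
\newcommand{\CEQV}{\mathsf{CEQV}}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title{CC-circuits and the expressive power of arbitrary finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for circuits over an arbitrary finite algebra. If all twin monoids of the algebra are solvable groups, then its circuits can be simulated by CC-circuits of bounded depth and polynomial size. Otherwise the algebra computes AND by circuits of quadratic size. This extends Kompatscher's algebraic version of the conjecture of Barrington, Straubing and Th\'erien from nilpotent algebras in congruence modular varieties to the largest class of finite algebras over which AND can be hard. Without modularity, nilpotence is neither necessary nor sufficient for membership in this class.

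We also show that every finite algebra that is not supernilpotent computes AND in size $2^{O(n)}$, and we prove an analogous dichotomy for formulas. The conjecture itself remains open. Assuming it, we obtain quasipolynomial algorithms for circuit satisfiability and equivalence over all algebras in the class.
\end{abstract}

\maketitle

\section{Introduction}

Bounded depth circuits made of AND- and OR-gates need exponential size to compute parity~\cite{Has}. It is a long-standing question whether counting gates are equally bad at computing AND. Let $\MOD_m$ be the gate of unbounded fan-in that tests whether the sum of its inputs is divisible by $m$. A $\CC[m]$-circuit consists of such gates only, and $\CC^0$ is the class of functions that have $\CC[m]$-circuits of bounded depth and polynomial size for some $m$. We write $g_{m,d}(n)$ for the least size of a $\CC[m]$-circuit of depth $d$ for the $n$-ary $\AND$.

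\begin{conj}[Barrington, Straubing and Th\'erien~\cite{BST}]\label{conj}
For all $m$ and $d$ there is a $q>0$ such that $g_{m,d}(n)\ge 2^{\Omega(n^q)}$.
\end{conj}

The conjecture is known in special cases, for example for prime powers $m$~\cite{BST} and for symmetric circuits~\cite{Pag}. In general only slightly superlinear bounds are available~\cite{CGPT}; see~\cite{KrS} for a recent account.

The conjecture comes from the study of programs over solvable groups. Kompatscher gave it a universal algebraic form. Call an operation \emph{$0$-absorbing} if it takes the value $0$ whenever one of its arguments does. By \cite[Theorem~1.2]{Kom}, Conjecture~\ref{conj} holds if and only if, over every finite nilpotent algebra from a congruence modular variety, nonconstant $0$-absorbing $n$-ary circuits need size $2^{\Omega(n^q)}$ for some $q>0$. Later work replaced absorbing circuits by \emph{programs}, that is, circuits over the algebra whose inputs are set by Boolean variables~\cite{IKK}. The closest result to ours is due to Kawa{\l}ek and Krzaczkowski~\cite{KK}. They showed that polynomial size programs over nilpotent Mal'cev algebras recognize exactly $\CC^0$, and they analysed the power of algebras from congruence modular varieties and of simple algebras.

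In this paper we remove both hypotheses, modularity and nilpotence, and find the condition that replaces them. It concerns twin polynomials, a standard tool in the structure theory of finite algebras~\cite{Kea93,Kis,Kea99,KS}. Two unary polynomial operations of $\A$ are \emph{twins} if they have the form $t(x,\bar c)$ and $t(x,\bar d)$ for one polynomial operation $t$. For a unary polynomial operation $e$ with $e\circ e=e$, the \emph{twin monoid} at $e$ is
\[
T(e)=\{\,e\circ f|_{e(A)} : f \text{ is a twin of } e\,\}.
\]
We call $\A$ \emph{twin-solvable} if every $T(e)$ is a solvable group. Its \emph{twin primes} are then the primes that divide the order of some $T(e)$. Our main result is unconditional.

\begin{thm}\label{thm:main}
Let $\A$ be a finite algebra.
\begin{enumerate}
\item Suppose that $\A$ is twin-solvable, and let $m>2$ be divisible by all its twin primes. Then there are $d$ and $c$ such that every program of size $s$ over $\A$ can be simulated by a $\CC[m]$-circuit of depth $d$ and size $O(s^c)$.
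\item Suppose that $\A$ is not twin-solvable. Then there are $a,b,u\in A$ and circuits $C_n$ over $\A$ of size $O(n^2)$ such that, for $\bar x\in\{a,b\}^n$, we have $C_n(\bar x)=u$ if and only if $\bar x=(b,\dots,b)$.
\end{enumerate}
\end{thm}

In particular, if $\AND\notin\CC^0$, then the twin-solvable algebras are exactly the finite algebras whose polynomial size programs stay within $\CC^0$. Let $\cand_\A(n)$ be the least size of a program over $\A$ that computes the $n$-ary $\AND$, or $\infty$ if there is none. We obtain the following extension of Kompatscher's theorem.

\begin{thm}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}
\item Conjecture~\ref{conj} is true.
\item For every finite twin-solvable $\A$ there is a $q>0$ with $\cand_\A(n)\ge 2^{\Omega(n^q)}$.
\item For every finite twin-solvable $\A$ and every $0\in A$ there is a $q>0$ such that nonconstant $0$-absorbing $n$-ary circuits over $\A$ need size $2^{\Omega(n^q)}$.
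\end{enumerate}
\end{thm}

By Theorem~\ref{thm:main}(2), the bound in (2) fails for every other finite algebra. For this sharpness statement one has to use programs, because an algebra may lack absorbing operations for trivial reasons, for instance if no basic operation takes the value $0$.

In a congruence modular variety the twin-solvable algebras are the nilpotent ones, so the theorem of~\cite{Kom} is the modular case of Theorem~\ref{thm:equiv}. In general the two classes are incomparable. We give a $2$-step nilpotent algebra with absorbing circuits of quadratic size, and a twin-solvable algebra that is not nilpotent.

Adding an upper bound, we get a trichotomy.

\begin{thm}\label{thm:tri}
Every finite algebra $\A$ satisfies exactly one of the following.
\begin{enumerate}
\item $\A$ is supernilpotent, and $\cand_\A(n)=\infty$ for all large $n$.
\item $\A$ is twin-solvable but not supernilpotent, and for some $m$, $d$ and $\varepsilon>0$,
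\[
\Omega\bigl(g_{m,d}(n)^{\varepsilon}\bigr)\le \cand_\A(n)\le 2^{O(n)}.
\]
\item $\A$ is not twin-solvable, and $\cand_\A(n)=O(n^2)$.
\end{enumerate}
\end{thm}

The method also applies to formulas, which~\cite{Kom} leaves aside. Theorem~\ref{thm:formula} is a dichotomy of the same kind for formulas over an arbitrary finite algebra. For groups it reduces to the classical distinction between solvable and nonsolvable groups~\cite{Bar,BST}.

We do not prove or refute Conjecture~\ref{conj}, so an exponential lower bound in case (2) of Theorem~\ref{thm:tri} remains conditional. We also make no attempt to optimize the depth $d$; in the modular case, \cite{Kom} gives explicit bounds.

Section~\ref{sec:back} contains the algebraic background. Theorems~\ref{thm:main} and~\ref{thm:equiv} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:tri} in Section~\ref{sec:super}. Section~\ref{sec:formula} treats formulas, and Section~\ref{sec:csat} the algorithmic consequences.

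\section{Background from universal algebra}\label{sec:back}

\subsection{Circuits and programs over algebras}
A \emph{finite algebra} $\A$ has a finite universe $A$ and finitely many basic operations. Its \emph{polynomial operations}, or polynomials for short, are built from the basic operations, variables and constants. We write $\Pol_1\A$ for the monoid of unary polynomials, and $fg$ for $f\circ g$. The word ``bounded'' and all implied constants refer to a fixed algebra.

A \emph{circuit} over $\A$ has input gates and constant gates, together called \emph{sources}, and gates labelled by basic operations of positive arity. One gate is the output. The size is the number of gates. A \emph{formula} is a circuit whose graph is a tree.

Following~\cite{IKK}, a \emph{program} on $n$ bits is a circuit in which every input gate carries an \emph{instruction} $(i,a,b)$. The gate takes the value $a$ if $x_i=0$, and $b$ if $x_i=1$. A program thus defines a map $P\colon\{0,1\}^n\to A$. It \emph{computes $\AND$} if $P(\bar x)\ne P(\bar 1)$ for all $\bar x\neq\bar 1$. A Boolean circuit \emph{simulates} $P$ if it outputs a binary code of $P(\bar x)$. We note two simple facts.
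\begin{itemize}
\item A $0$-absorbing circuit $C$ with $C(a_1,\dots,a_n)\ne0$ computes $\AND$ under the instructions $(i,0,a_i)$.
\item We have $\cand_\A\le\cand_{\A/\theta}$ for every congruence $\theta$, since programs can be lifted.
\end{itemize}

For a congruence $\beta$, a \emph{$\beta$-program} is a program in which $(a,b)\in\beta$ for all instructions $(i,a,b)$. The $\beta$-class of the value of a gate in a $\beta$-program does not depend on the input.

\subsection{Twin monoids}
We need twins relative to a congruence $\beta$. The polynomials $t(\cdot,\bar c)$ and $t(\cdot,\bar d)$ are \emph{$\beta$-twins} if $(c_i,d_i)\in\beta$ for all $i$. If $f,f'$ and $g,g'$ are pairs of $\beta$-twins, then so is $fg,f'g'$. Hence, for an idempotent $e\in\Pol_1\A$ with range $U$, the set
\[
T_\beta(e)=\{\,ef|_U: f\text{ is a $\beta$-twin of }e\,\}
\]
is a monoid of maps $U\to U$. It is a group if and only if it consists of permutations.

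\begin{defi}
A congruence $\beta$ is \emph{twin-solvable} if all $T_\beta(e)$ are solvable groups. In this case $\pi(\beta)$ is the set of primes that divide the order of one of them.
\end{defi}

For $\beta=A^2$ this is the definition from the introduction. It can be checked effectively, because the twin relation is the subalgebra of $\A^A\times\A^A$ generated by $(\id,\id)$ and the pairs of constant maps.

\begin{lem}\label{lem:quot}
Let $\theta\le\beta$, and let $\bar e\in\Pol_1(\A/\theta)$ be idempotent. There is an idempotent $e\in\Pol_1\A$ inducing $\bar e$ such that reduction modulo $\theta$ maps $T_\beta(e)$ onto $T_{\beta/\theta}(\bar e)$. In particular, if $\beta$ is twin-solvable, then so is $\beta/\theta$, and $\pi(\beta/\theta)\subseteq\pi(\beta)$.
\end{lem}

\begin{proof}
List the $\beta/\theta$-twins $\bar f_1,\dots,\bar f_r$ of $\bar e$, and lift each pair $\bar e,\bar f_i$ to a pair $e_i,f_i$ of $\beta$-twins. Let $e$ be an idempotent power of $e_1\cdots e_r$. Replacing one factor $e_i$ in this power by $f_i$ gives a $\beta$-twin of $e$. The corresponding element of $T_\beta(e)$ reduces to the restriction of $\bar e\bar f_i$.
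\end{proof}

For $a,b\in A$ we also consider the submonoid
\[
T_{a,b}(e)=\{\,e\,t(\cdot,b)|_U: t\text{ is a binary polynomial with }t(\cdot,a)=e\,\}
\]
of $T(e)$. If $T(e)$ is a group, then $T_{a,b}(e)$ is a normal subgroup, because the elements of $T(e)$ are restrictions of polynomials.

\begin{lem}\label{lem:chain}
Let $e=f_0,f_1,\dots,f_k$ be such that $f_{i-1}=t_i(\cdot,a_i)$ and $f_i=t_i(\cdot,b_i)$ for binary polynomials $t_i$. If all $T_{a_i,b_i}(e)$ consist of permutations, then $ef_k|_U$ is a product of elements of these monoids.
\end{lem}

\begin{proof}
By induction, $g=ef_{i-1}|_U$ is such a product. So it is a permutation, say of order $N$. The polynomial $t(x,y)=e\,t_i((ef_{i-1})^{N-1}e(x),y)$ satisfies $t(\cdot,a_i)=e$. Therefore $t(\cdot,b_i)|_U=(ef_i|_U)\,g^{-1}$ lies in $T_{a_i,b_i}(e)$.
\end{proof}

Any two twins are linked by a chain of this form: change the parameters one at a time.

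\subsection{Minimal sets}
Let $\theta$ be an atom of the congruence lattice of $\A$. A \emph{minimal set} $U$ is an inclusion-minimal set of the form $f(A)$, where $f\in\Pol_1\A$ is nonconstant on some $\theta$-class. The classes of $\theta\cap U^2$ with at least two elements are its \emph{traces}. We use the following facts from tame congruence theory~\cite{HM}.

\begin{enumerate}
\item[(T1)] We have $U=e(A)$ for an idempotent $e\in\Pol_1\A$. Distinct $\theta$-related elements are separated by a unary polynomial with range $U$. Moreover, $\theta$ is the transitive closure of the pairs $(h(p),h(q))$ with $h\in\Pol_1\A$ and $(p,q)\in\theta\cap U^2$ \cite[Theorems~2.8 and~2.11]{HM}.
\item[(T2)] Any two traces are related by mutually inverse polynomial bijections. The polynomials that preserve a trace induce on it an essentially unary algebra (type~1), a vector space up to polynomial equivalence (type~2), or a two-element algebra with a semilattice operation (types~3, 4 and~5) \cite[Chapters~4 and~5]{HM}.
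\item[(T3)] In type~2 there is a ternary polynomial $\mu$ with range in $U$ such that $\mu(x,x,y)=y=\mu(y,x,x)$ whenever $y\in U$ and $x$ lies in a trace \cite[Lemma~4.20]{HM}. On each trace, $\mu$ is $x-y+z$.
\item[(T4)] The type is 1 or 2 if and only if $\theta$ is \emph{abelian}, that is, $\theta$-twins have the same kernel on every $\theta$-class. The algebra is \emph{solvable} if and only if all atoms of all its quotients have type 1 or 2 \cite[Theorems~5.7 and~7.2]{HM}.
\end{enumerate}

Fix a congruence $\beta\ge\theta$. A \emph{box} is a product of $\beta$-classes. A polynomial is \emph{sensitive} to a variable on a box if its value can be changed, at some point of the box, by moving this variable within its $\theta$-class. The next lemma is in the spirit of Kiss's Twin Lemma~\cite{Kis} and of Kearnes's work on centrality~\cite{Kea93}.

\begin{lem}\label{lem:local}
Suppose that $T_\beta(e)$ is a group, or that $\beta=\theta$ is abelian. Then $\theta$ has type 1 or 2, and the following hold for every polynomial $t$ with range in $U$.
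\begin{enumerate}
\item In type 1, $t$ is sensitive to at most one variable on each box.
\item In type 2, write $t=t(y,\bar z)$, let $D$ be a box for $\bar z$, and let $(a,b)\in\theta$. Then there is a $\gamma\in T_\beta(e)$ with
\[
t(b,\bar c)=\gamma\bigl(t(a,\bar c)\bigr)\quad\text{for all }\bar c\in D.
\]
If $\beta=\theta$ and these values lie in a trace, then $t(b,\bar c)-t(a,\bar c)$ does not depend on $\bar c\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show:
\begin{itemize}
\item[$(*)$] If $f,g$ are $\beta$-twins with range in $U$ and $(p,q)\in\theta\cap U^2$, then $f(p)=f(q)$ if and only if $g(p)=g(q)$.
\end{itemize}
For abelian $\beta=\theta$ this is immediate. So let $T_\beta(e)$ be a group, and let $f(p)\ne f(q)$. By the minimality of $U$, the map $f|_U$ is a permutation, so $(fe)^N=e$ for some $N\ge1$. Then $(ge)^N$ is a $\beta$-twin of $e$. Hence $g|_U$ is a permutation, and $(*)$ follows.

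In types 3, 4 and 5, a polynomial $\wedge$ acts as the meet on a trace $\{0,1\}$. The $\theta$-twins $e(x\wedge1)$ and $e(x\wedge0)$ contradict $(*)$. So the type is 1 or 2.

(1) Suppose that $t$ is sensitive to its first two variables on the box $D_1\times\dots\times D_k$. By (T1) there are $h\in\Pol_1\A$ and $(p,q)\in\theta\cap U^2$ such that $h(p)\in D_1$ and $t(h(p),\bar c)\ne t(h(q),\bar c)$ for some $\bar c\in D_2\times\dots\times D_k$. By $(*)$ this inequality holds for all such $\bar c$. Choose $h',p',q'$ in the same way for the second variable, and fix $c_j\in D_j$ for $j\geq3$. The polynomial $t(h(x),h'(x'),c_3,\dots,c_k)$ maps the product of the traces of $p$ and $p'$ into a trace, and depends there on both variables. By (T2) we can transport it to a single trace, which contradicts type 1.

(2) The pairs $(a,b)$ for which $\gamma$ exists form a transitive relation. By (T1), after absorbing $h$ into $t$, we may therefore assume that $a,b\in U$. Fix $\bar c'\in D$, and put $u=t(a,\bar c')$ and $w=t(b,\bar c')$. If $u=w$, then $\gamma=\id$ works by $(*)$.

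Otherwise $u$ and $w$ lie in a trace. Let $\gamma(x)=\mu(x,u,w)$ for $x\in U$. Since $\mu(e(x),u,u)=e(x)$, we have $\gamma\in T_\beta(e)$. Now consider
\[
t'(y,\bar z)=\mu\bigl(t(y,\bar z),\,t(y,\bar c'),\,w\bigr).
\]
We have $t'(a,\bar c')=w=t'(b,\bar c')$. By $(*)$, it follows that $t'(a,\bar c)=t'(b,\bar c)$ for all $\bar c\in D$. The left side is $\gamma(t(a,\bar c))$, and the right side is $t(b,\bar c)$.

In the situation of the last sentence of (2), all the elements $u,w$ used above lie in the given trace. So $\gamma$ acts on it as a product of translations $x\mapsto x-u+w$.
\end{proof}

\section{CC-circuits and circuits over twin-solvable algebras}\label{sec:main}

The simulation computes the values of all gates modulo smaller and smaller congruences. At a step of type 2, the missing information is a product in a twin group. At a step of type 1, it travels along a single path that does not depend on the input. We first show how to evaluate such products and paths.

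\subsection{$\pi$-circuits}
For a set $\pi$ of primes, a \emph{$\pi$-circuit} is a Boolean circuit with constants, negations, binary $\AND$-gates, and $\MOD_p$-gates for $p\in\pi$. A family of maps is \emph{$\pi$-computable} if it has $\pi$-circuits of bounded depth and polynomial size. Elements of fixed finite sets are coded in binary.

If $m>2$ is divisible by all $p\in\pi$, then $\pi$-circuits can be turned into $\CC[m]$-circuits at the cost of a constant factor in size and depth. Indeed, $\neg x=\MOD_m(x)$, and $x\wedge y=\MOD_m(x,y,1,\dots,1)$ with $m-2$ ones. For $\MOD_p$ we repeat every wire $m/p$ times. Note also that a $\{p\}$-circuit of bounded depth computes polynomials of bounded degree over $\mathbb F_p$.

The first lemma is well known~\cite{BST,MPT}.

\begin{lem}\label{lem:group}
Let $G$ be a solvable $\pi$-group. Then $(g_1,\dots,g_k)\mapsto g_1\cdots g_k$ is $\pi$-computable.
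\end{lem}

\begin{proof}
Let $H$ be a normal subgroup of prime index $p$. With $\MOD_p$-gates we compute a representative $r_j$ of the coset of every prefix $g_1\cdots g_j$. Put $r_0=1$. Then $g_1\cdots g_k=\bigl(\prod_j r_{j-1}g_jr_j^{-1}\bigr)r_k$, and the factors in the bracket lie in $H$. Now use induction on $|G|$.
\end{proof}

For paths we use Simon's factorization forest theorem~\cite{Sim}. It states that every nonempty word over a finite semigroup $\mathcal F$ has a factorization tree, of height bounded in terms of $|\mathcal F|$, of the following kind. The leaves are the letters, in order, and every node is labelled by the product of the leaves below it. Every inner node either has two children, or has several children that all carry the same idempotent label.

\begin{lem}\label{lem:path}
Let $\mathcal F$ be a family of nonempty subsets of $\Pol_1\A$ that is closed under setwise products. Suppose that $eSe$ is a solvable $\pi$-group whenever $S\in\mathcal F$ satisfies $SS=S$ and $e\in S$ is idempotent. For $F_1,\dots,F_k\in\mathcal F$, consider the map $(f_1,\dots,f_k)\mapsto f_1\cdots f_k$ on $F_1\times\dots\times F_k$.
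\begin{enumerate}
\item These maps are $\pi$-computable.
\item The product is determined by a bounded number of the factors $f_j$ and a bounded number of maps $ef_i\cdots f_j|_{e(A)}$, where $e\in F_i\cdots F_j$ is idempotent. The positions and the idempotents depend only on $F_1,\dots,F_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a factorization tree of the word $F_1,\dots,F_k$, and evaluate the product along it. Nodes with two children cause no difficulty. Consider a node whose children have the label $S=SS$ and the values $s_1,\dots,s_r\in S$.

Let $K$ be the minimal ideal of the semigroup $S$. For an idempotent $e\in S$, the group $eSe$ meets $K$, and so $e\in K$. Every element of $S$ is a product of $|S|$ elements of $S$. By the pigeonhole principle it therefore lies in $SeS$ for some idempotent $e$. Thus $S=K$, that is, $S$ is completely simple.

Fix an idempotent $e\in S$. In a completely simple semigroup $s=s(ese)^{-1}s$ for all $s$, with the inverse taken in $eSe$; this is immediate in the Rees matrix representation. With $\gamma_j=es_je$ we get
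\begin{align*}
s_1\cdots s_r&=s_1\,\gamma_1^{-1}(es_1s_2e)\gamma_2^{-1}\cdots(es_{r-1}s_re)\gamma_r^{-1}\,s_r\\
&=s_1\,\gamma_1^{-1}(es_1\cdots s_re)\gamma_r^{-1}\,s_r .
\end{align*}
In the first line, the part between $s_1$ and $s_r$ is a product in $eSe$ whose factors each depend on at most two children. So Lemma~\ref{lem:group} applies. By the second line, the value of the node is determined by the values of two children and one map of the kind described in (2). Both claims follow by induction on the height.
\end{proof}

If $\beta$ is twin-solvable and $\pi(\beta)\subseteq\pi$, the lemma applies to the family of all nonempty sets of pairwise $\beta$-twins. Indeed, restriction to $e(A)$ embeds $eSe$ into $T_\beta(e)$.

\subsection{The main result}

\begin{prop}\label{prop:sim}
Let $\beta$ be a twin-solvable congruence of a finite algebra $\A$, and let $\pi(\beta)\subseteq\pi$. Then $\beta$-programs of size $s$ over $\A$ can be simulated by $\pi$-circuits of bounded depth and size $s^{O(1)}$.
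\end{prop}

\begin{proof}
We use induction on $|A|$. If $\beta$ is the equality relation, every $\beta$-program is constant. Otherwise choose an atom $\theta\le\beta$ and a minimal set $U=e(A)$. Let $r\colon A\to A$ select a representative of every $\theta$-class.

Consider a $\beta$-program in which every gate has a path to the output. We may assume that the output is not a source. Write $v_g$ for the value of the gate $g$, and $v$ for the value of the output. By Lemma~\ref{lem:quot} and the induction hypothesis, we can compute all the $r(v_g)$ in parallel. By (T1), $v$ is determined by $r(v)$ and the elements $f(v)$, where $f$ runs through the unary polynomials with range $U$. So fix such an $f$; it suffices to compute $f(v)$. By Lemma~\ref{lem:local} there are two cases.

\emph{Type 1.} We construct a path $g_0,g_1,\dots,g_k$ from the output back to a source. Each $g_{j+1}$ is the argument of $g_j$ in a chosen position, and the arguments in the other positions are called \emph{side arguments}. Let $t_j(y,\bar z)$ be $f$ composed with the operations at $g_0,\dots,g_{j-1}$ along the path. Here $y$ stands for $g_j$, and every side position has its own variable in $\bar z$. We consider $t_j$ on the box given by the $\beta$-classes of the corresponding gates, and we maintain that it is not sensitive to any variable in $\bar z$.

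This holds for $t_0=f(y)$. If $g_j$ is labelled by the operation $o$, then $t_j(o(y_1,\dots,y_l),\bar z)$ is still insensitive to $\bar z$. By Lemma~\ref{lem:local}(1) it is sensitive to at most one $y_i$. We continue the path in this position, or in the first position if there is no such $y_i$. This preserves the invariant. The path does not depend on the input of the program.

By the invariant, we may replace the value of every side argument by its representative without changing $f(v)$. Hence
\[
f(v)=f f_1\cdots f_k(v_{g_k}),
\]
where $f_j$ is the operation at $g_{j-1}$ with these representatives in its side positions. The map $f_j$ is known from the computation modulo $\theta$, and it ranges over a set of pairwise $\beta$-twins. The value $v_{g_k}$ depends on at most one bit. So Lemma~\ref{lem:path}(1) computes $f(v)$.

\emph{Type 2.} Number the gates $1,\dots,s$ in topological order, with the sources $1,\dots,k$ first. Put $\tilde v_i=v_i$ for $i\le k$, and $\tilde v_i=r(v_i)$ for $i>k$. For $i\ge k$, let $t_i(y_1,\dots,y_i)$ be the polynomial that gives $f$ of the output when the first $i$ gates are assigned the values $y_1,\dots,y_i$ and the others are evaluated as usual. Let $w_i=t_i(\tilde v_1,\dots,\tilde v_i)$. Then $w_k=f(v)$ and $w_s=f(r(v))$.

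For $i>k$, let $u_i$ be the result of applying the operation of gate $i$ to the values $\tilde v_j$ of its arguments. Then $(\tilde v_i,u_i)\in\theta$, and
\[
w_{i-1}=t_i(\tilde v_1,\dots,\tilde v_{i-1},u_i).
\]
The tuple $(\tilde v_1,\dots,\tilde v_{i-1})$ stays in a fixed box. By Lemma~\ref{lem:local}(2), we therefore have $w_{i-1}=\gamma_i(w_i)$ for a $\gamma_i\in T_\beta(e)$ that depends only on $i$, $\tilde v_i$ and $u_i$. Thus every $\gamma_i$ is a function of a bounded number of bits that we have already computed, and
\[
f(v)=\gamma_{k+1}\cdots\gamma_s\bigl(f(r(v))\bigr).
\]
Lemma~\ref{lem:group} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:sim} for $\beta=A^2$. For part (2), let $T(e)$ fail to be a solvable group, and put $U=e(A)$.

Suppose first that $T(e)$ is not a group. By Lemma~\ref{lem:chain} there are $a,b$ such that $T_{b,a}(e)$ contains a map $g$ that is not a permutation. Let $t$ be a binary polynomial such that $t(\cdot,b)$ acts on $U$ as the identity and $t(\cdot,a)$ acts as $g$. Choose $u\in U\setminus g(U)$. On $\{a,b\}^n$, the circuit
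\[
t(\cdots t(t(u,x_1),x_2)\cdots,x_n)
\]
has the value $u$ if all $x_i$ equal $b$, and a value in $g(U)$ otherwise. Its size is $O(n)$.

Now suppose that $T(e)$ is a nonsolvable group. By Lemma~\ref{lem:chain} it is generated by the normal subgroups $T_{a,b}(e)$, so one of them, say $H=T_{a,b}(e)$, is nonsolvable. We use Barrington's commutator argument~\cite{Bar}. Let $\delta_k$ be the balanced commutator word of depth $k$. It has $2^k$ variables and length $4^k$, and its values in $H$ generate the $k$-th derived subgroup. Every value of $\delta_{k+1}$ is a value of $\delta_k$. Hence some $w\ne1$ is a value of all the $\delta_k$.

Let $n\le2^k<2n$ and $w=\delta_k(g_1,\dots,g_{2^k})$ with $g_i\in H$. For $i\le n$, replace each occurrence of $g_i^{\pm1}$ by a binary polynomial that acts on $U$ as $g_i^{\pm1}$ if $x_i=b$, and as the identity if $x_i=a$. The composition acts as $w$ if all $x_i$ equal $b$, and as the identity otherwise. Apply it to a point $u_0$ that is moved by $w$, and put $u=w(u_0)$. The size is $O(n^2)$.
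\end{proof}

Every twin prime $p$ really occurs in the computations of $\A$. If $g\in T(e)$ has order $p$, then applying $g^{x_1}\cdots g^{x_n}$ to a point moved by $g$ counts modulo $p$ in linear size.

\subsection{Comparison with nilpotence}
The link between nilpotence and groups of twins goes back to Kearnes~\cite{Kea93,Kea99}. We include a proof of the form that we need.

\begin{prop}\label{prop:cm}
A finite algebra $\A$ from a congruence modular variety is twin-solvable if and only if it is nilpotent. In this case all twin primes divide $|A|$.
\end{prop}

\begin{proof}
Let $\A$ be nilpotent and nontrivial. By \cite[Proposition~7.1]{FM} we can write $A=L\times A'$, where $L$ is an abelian group and $\A'$ is a smaller nilpotent quotient, so that every polynomial has the form
\[
t((l,u),\bar c)=\bigl(\lambda l+\varphi(u,\bar c),\,t'(u,\bar c')\bigr).
\]
Here $\lambda$ is an endomorphism of $L$ that does not depend on $\bar c$, and $\bar c'$ is the image of $\bar c$ in $A'$. If $e(l,u)=(\lambda l+\varphi(u),e'(u))$ is idempotent, then $\lambda^2=\lambda$, and $\lambda l=l-\varphi(u)$ on $e(A)$. All twins of $e$ have the same $\lambda$. So every element of $T(e)$ has the form $(l,u)\mapsto(l+\chi(u),g(u))$ with $g\in T(e')$. By induction $T(e')$ is a solvable group whose primes divide $|A'|$. Hence $T(e)$ is a group, and the kernel of $T(e)\to T(e')$ is abelian of exponent dividing $|L|$.

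Conversely, let $\A$ be twin-solvable and nontrivial. By Lemmas~\ref{lem:quot} and~\ref{lem:local} it is solvable, so it has a Mal'cev term \cite[Chapter~6]{FM}. Take an atom $\theta$, a minimal set $U$, and distinct elements $p,q$ of a trace. Because of the Mal'cev term, $\theta=\{(h(p),h(q)):h\in\Pol_1\A\}$. Thus $\theta$-related tuples can be written as $\bar h(p)$ and $\bar h(q)$. If $t(\bar h(p),\bar c)=t(\bar h(q),\bar c)$, then by $(*)$ we have $ft(\bar h(p),\bar d)=ft(\bar h(q),\bar d)$ for all $\bar d$ and all unary polynomials $f$ with range $U$. By (T1), $t(\bar h(p),\bar d)=t(\bar h(q),\bar d)$. So $\theta$ is central. By induction $\A/\theta$ is nilpotent, and hence so is $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
By Theorem~\ref{thm:main}(1), a twin-solvable algebra satisfies $g_{m,d}(n)\le O(\cand_\A(n)^c)$ for some $m,d,c$. So (1) implies (2). Nonconstant absorbing circuits compute $\AND$, so (2) implies (3). Finally, (3) covers all finite nilpotent algebras from congruence modular varieties by Proposition~\ref{prop:cm}, and therefore implies (1) by \cite[Theorem~1.2]{Kom}.
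\end{proof}

Both directions of Proposition~\ref{prop:cm} fail without modularity. For a semigroup $\Gamma$ of maps on a finite set $X$, with $|\Gamma|>1$, let $\A_\Gamma$ be the algebra on $X\times\Gamma$ with the operation
\[
(x,\gamma)*(x',\gamma')=(\gamma'(x),\gamma).
\]
The value of an expression whose leftmost leaf has the value $(x,\gamma)$ is $(w(x),\gamma)$, where $w$ is a possibly empty product of second coordinates of leaves. If the leftmost leaf of an idempotent unary polynomial is a constant, then this polynomial is constant. All other idempotents, and all their twins, have the form $(x,\gamma)\mapsto(w_\gamma(x),\gamma)$.

\begin{exa}\label{exa:group}
Let $\Gamma$ be a group acting on $X=\Gamma$ by left multiplication, and let $\theta$ be the kernel of the second projection. From the form of the polynomials we see that $[1,\theta]=[\theta,1]=0$ for the term condition commutator. The quotient $\A_\Gamma/\theta$ is a left zero semigroup, hence abelian. So $\A_\Gamma$ is $2$-step nilpotent, on whichever side commutators are taken.

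The identity is the only nonconstant idempotent, and $\Gamma\le T(\id)\le\Gamma^\Gamma$. Thus $\A_\Gamma$ is twin-solvable if and only if $\Gamma$ is solvable. Put $0=(1,1)$. The circuits $(\cdots((0*z_1)*z_2)\cdots)*z_l$ evaluate arbitrary positive words in the second coordinates of the inputs. For $\Gamma=A_5$, the words $\delta_k$ therefore give nonconstant $0$-absorbing circuits of size $O(n^2)$. So the lower bound in Kompatscher's theorem is false if one merely drops modularity.
\end{exa}

\begin{exa}
Let $X=X_1\cup X_2$, where $X_1$ and $X_2$ are three-element sets with one common point. Let $\Gamma$ consist of all maps $X\to X_1$ and $X\to X_2$ that are injective on both $X_1$ and $X_2$. The identity of $\A_\Gamma$ has no twin but itself. The range of any other nonconstant idempotent $e$ is a union of sets $X_{i(\gamma)}\times\{\gamma\}$, and $T(e)$ permutes each of them. So $T(e)\le S_3^\Gamma$, and $\A_\Gamma$ is twin-solvable.

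Fix $\gamma_0\in\Gamma$, and let $\theta_0$ be the congruence whose only nontrivial class is $X\times\{\gamma_0\}$. It is an atom, because any two distinct points of $X$ can be mapped by $\Gamma$ to any two distinct points of $X_1$ or of $X_2$. Points $a\in X_1\setminus X_2$ and $b\in X_2\setminus X_1$ are identified by some elements of $\Gamma$ and separated by others. Hence $[1,\theta_0]=\theta_0$. So $\A_\Gamma$ is not left nilpotent, and by~\cite{Kea93} it is not right nilpotent either.
\end{exa}

\section{Supernilpotence and exponential upper bounds}\label{sec:super}

In terms of programs, Bulatov's higher term condition~\cite{Bul,AM} reads as follows. The algebra $\A$ is \emph{supernilpotent} if there is an $n$ such that every program $P$ on $n+1$ bits satisfies
\[
P(\bar x,0)=P(\bar x,1)\text{ for all }\bar x\ne\bar1\quad\Longrightarrow\quad P(\bar1,0)=P(\bar1,1).
\]
Call a function on $\{0,1\}^n$ \emph{$k$-simple} if its value is determined by the values of at most $k$ polynomials of degree at most $k$, each over a prime field of order at most $k$. The following is a standard application of Ramsey theory.

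\begin{lem}\label{lem:ramsey}
Let $\A$ be a finite algebra.
\begin{enumerate}
\item If all programs over $\A$ are $k$-simple for some fixed $k$, then $\A$ is supernilpotent.
\item If $\A$ is supernilpotent, then $\cand_\A(n)=\infty$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $\bar x\mapsto(P(\bar x,0),P(\bar x,1))$ is determined by $2k$ polynomials. Write them multilinearly in the variables $y_i=1-x_i$. If $n$ is large in terms of $k$, Ramsey's theorem gives a set of $w=(k!)^2$ variables on which, in each polynomial, the coefficient of a monomial depends only on its degree. Switching these $y_i$ from $0$ to $1$, while keeping the others at $0$, changes each polynomial by a linear combination of the numbers $\binom wj$ with $1\le j\le k$. These are divisible by $k!$. So the function takes its value at $\bar1$ also at some $\bar x\ne\bar1$, which gives the term condition.

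(2) Let $n$ witness supernilpotence, and let $P$ compute $\AND$ on $N$ bits. The finite unions theorem~\cite{GRS} says that, for $N$ large, every $|A|$-colouring of the subsets of $\{1,\dots,N\}$ admits $n+1$ disjoint nonempty sets all of whose nonempty unions have the same colour. Colour a set by the value of $P$ at the input with this set of zeros. Identify the bits within each of the $n+1$ sets, and set all other bits to $1$. The resulting program is constant except at $\bar1$, which violates the term condition.
\end{proof}

An \emph{open program} $Q(y,\bar x)$ is a program with one further input gate $y$ that ranges over $A$. Let $e$ be an idempotent polynomial of a twin-solvable algebra, and suppose that the maps $Q(\cdot,\bar x)$ are linked to $e$ by chains of twins. By Lemma~\ref{lem:chain}, $\bar x\mapsto eQ(\cdot,\bar x)|_{e(A)}$ is a function into $T(e)$. We call it a \emph{twin function}. Composing open programs multiplies twin functions pointwise and adds their sizes. For $g\in T(e)$, the functions $g$ and $g^{x_i}$ are twin functions of bounded size.

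\begin{lem}\label{lem:twinfct}
Let $\A$ be twin-solvable. Then $\cand_\A(n)\le2^{O(n)}$, or there is a $k$ such that all twin functions are $k$-simple.
\end{lem}

\begin{proof}
Fix an idempotent $e$, and put $G=T(e)$. Suppose that $G$ is not nilpotent; compare~\cite{KS} for this case. For every $n$ there is a left-normed commutator $[g_1,\dots,g_n]\ne1$. Then $[g_1^{x_1},\dots,g_n^{x_n}]$ is a twin function of size $O(2^n)$, and evaluating it at a suitable point computes $\AND$. So we may assume that $G$ is nilpotent. Fix a Sylow subgroup $G_p$. We show that the $p$-components of the twin functions into $G$ are $k$-simple for some $k$, unless $\cand_\A(n)\le2^{O(n)}$.

Let $\B\le\A^A$ be the algebra of all unary polynomials of $\A$. The twin relation is a reflexive and symmetric subuniverse of $\B^2$, so its transitive closure $\beta$ is a congruence of $\B$. An open program over $\A$ is a $\beta$-program over $\B$, with $y$ read as the constant $\id\in B$. Conversely, a program over $\B$ whose instructions are pairs of twins can be rewritten as an open program over $\A$ of linear size.

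Polynomials of $\B$ act coordinatewise by polynomials of $\A$, and every coordinate projection $B\to A$ is onto. An idempotent polynomial $\epsilon$ of $\B$ therefore has idempotent coordinates $\epsilon_a$, and $T_\beta(\epsilon)$ is a quotient of a submonoid of $\prod_{a\in A}T(\epsilon_a)$. So $\beta$ is twin-solvable.

Let $D$ be the $\beta$-class of $e\in B$. For $f\in D$, let $\varphi(f)\in G_p$ be the $p$-component of $ef|_{e(A)}$. Define $\kappa\le\beta$ by letting $(b,b')\in\kappa$ if $(b,b')\in\beta$ and
\[
\varphi(h(b))=\varphi(h(b'))\quad\text{for all }h\in\Pol_1\B\text{ with }h(b)\in D.
\]
This is an equivalence relation preserved by unary polynomials, hence a congruence, and $\varphi$ is constant on the $\kappa$-classes in $D$. If $\pi(\beta/\kappa)\subseteq\{p\}$, then Proposition~\ref{prop:sim}, applied to $\B/\kappa$, shows that the $p$-component of every twin function is computed by a $\{p\}$-circuit of bounded depth. So it is $k$-simple for a fixed $k$.

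Otherwise $\pi(\beta/\kappa)$ contains a prime $q\ne p$. By Lemma~\ref{lem:quot} there are an idempotent $\epsilon\in\Pol_1\B$ and a $\rho\in T_\beta(\epsilon)$ that has order $q$ modulo $\kappa$. Choose $b\in\epsilon(B)$ with $(b,\rho(b))\notin\kappa$. Since $(b,\rho(b))\in\beta$, there is an $h\in\Pol_1\B$ with $h(b)\in D$ such that
\[
\psi\colon\Z_q\to G_p,\qquad\psi(j)=\varphi(h\rho^j(b)),
\]
is nonconstant. It is well defined because $\rho^q$ is the identity modulo $\kappa$.

By Lemma~\ref{lem:chain}, $\rho$ is a product of elements of monoids $T_{f,g}(\epsilon)$, where $f,g\in B$ are twins. So one bit can switch between $\rho$ and the identity by instructions that are pairs of twins. Hence, for $\ell(\bar x)=j+\sum_ia_i(1-x_i)$ with $0\le j,a_i<q$, the map $h\rho^{\ell(\bar x)}(b)$ is computed by an open program over $\A$ of size $O(n)$. A fixed power of the resulting twin function is its $p$-component. Thus $\psi(\ell(\bar x))$ is a twin function of size $O(n)$.

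Next we make the values commute. Start with $\chi(j)=\psi(j)\psi(0)^{-1}$. As long as some value of $\chi$ fails to commute with some $g\in G_p$, replace $\chi$ by $j\mapsto[\chi(j),g]$. Throughout, $\chi(0)=1$ and $\chi$ is nonconstant. Since $G_p$ is nilpotent, the process stops after a bounded number of steps with a function into the centre of $G_p$. All the functions $\chi(\ell(\bar x))$ are still twin functions of size $O(n)$. Now
\[
\prod_{\bar a\in\Z_q^n}\chi\Bigl(j+\sum_ia_i(1-x_i)\Bigr)=
\begin{cases}
\chi(j)^{q^n}&\text{if }\bar x=\bar1,\\[2pt]
\bigl(\prod_{i\in\Z_q}\chi(i)\bigr)^{q^{n-1}}&\text{otherwise.}
\end{cases}
\]
The $q^n$-th power map is injective on $G_p$, and $\chi$ is nonconstant. So the two values differ for some $j$. Evaluating at a point where they differ gives a program of size $O(nq^n)$ for $\AND$.
\end{proof}

\begin{prop}\label{prop:simple}
Let $\A$ be twin-solvable. Then $\cand_\A(n)\le2^{O(n)}$, or there is a $k$ such that all programs over $\A$ are $k$-simple.
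\end{prop}

\begin{proof}
We use induction on $|A|$, the case $|A|=1$ being trivial. Assume that the first alternative fails, and take $\theta,U,e,f$ as in the proof of Proposition~\ref{prop:sim}, with $\beta=A^2$. The first alternative also fails for $\A/\theta$. By induction and Lemma~\ref{lem:twinfct}, there is a $k_0$ such that all programs over $\A/\theta$ and all twin functions of $\A$ are $k_0$-simple. It suffices to show that, for every program $P$, the value $f(P(\bar x))$ is determined by a bounded number of such functions and of input bits.

In type 2, fix an element $c$ of a trace. The open program $\mu(e(y),c,f(P(\bar x)))$ defines a twin function, and its value at $y=c$ is $f(P(\bar x))$.

In type 1, take the path from the proof of Proposition~\ref{prop:sim}. Let $F_j$ be the set of maps obtained from its $j$-th operation by filling the side positions arbitrarily. Let $J$ be the bounded set of positions of the single factors in Lemma~\ref{lem:path}(2). Replace the side arguments by their representatives at the positions in $J$, and keep the true values elsewhere. This does not change $f(P(\bar x))$. The representatives are determined by a bounded number of programs over $\A/\theta$. For each of their boundedly many possible values, the remaining maps in Lemma~\ref{lem:path}(2) are twin functions. Together with the bit read by the source of the path, these data determine $f(P(\bar x))$.
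\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
If $\A$ is not twin-solvable, then $\cand_\A(n)=O(n^2)$ by Theorem~\ref{thm:main}(2), and $\A$ is not supernilpotent by Lemma~\ref{lem:ramsey}(2). So the three cases are exclusive and exhaustive. The claim in case (1) is Lemma~\ref{lem:ramsey}(2). In case (2), the lower bound follows from Theorem~\ref{thm:main}(1), and the upper bound from Proposition~\ref{prop:simple} and Lemma~\ref{lem:ramsey}(1).
\end{proof}

The bound $2^{O(n)}$ cannot be improved in general. After fixing one bit, a program for $\AND$ over the algebra $\A_{S_3}$ of Example~\ref{exa:group} yields one over the group $S_3$ in the sense of~\cite{BST}, and these need length $2^{\Omega(n)}$.

\section{Formulas}\label{sec:formula}

Call $t(\cdot,\bar c)$ and $t(\cdot,\bar d)$ \emph{linear twins} if $t(x,\bar z)$ is given by an expression in which $x$ occurs exactly once. For an idempotent $e$ that has a linear twin, let $L(e)\le T(e)$ be the monoid of the maps $ef|_{e(A)}$, where $f$ is a linear twin of $e$. Linear twins are compatible with composition, so the proof of Lemma~\ref{lem:quot} applies to these monoids without change.

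\begin{thm}\label{thm:formula}
Let $\A$ be a finite algebra.
\begin{enumerate}
\item Suppose that $\A$ is solvable and that all $L(e)$ are solvable groups. Then there is an $m$ such that programs over $\A$ that are formulas can be simulated by $\CC[m]$-circuits of bounded depth and polynomial size.
\item Otherwise $\AND$ is computed by programs over $\A$ that are formulas of polynomial size.
\end{enumerate}
\end{thm}

\begin{proof}
We start with (2). If $\A$ is not solvable, then by (T2) and (T4) some polynomial acts as a meet on two elements of a quotient of $\A$. A balanced tree of copies of it computes $\AND$ and has formula size $n^{O(1)}$. Suppose next that some $L(e)$ is not a solvable group. For every $g\in L(e)$, one bit can switch between $g$ and the identity by a formula in which the argument from $e(A)$ occurs once. With these formulas, the two constructions in the proof of Theorem~\ref{thm:main}(2) give formulas of size $O(n^2)$.

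For (1) we show $\pi$-computability for some finite set $\pi$, by induction on $|A|$. The hypotheses pass to quotients. Choose an atom $\theta$, and let $U,r,f,v_g,v$ be as in the proof of Proposition~\ref{prop:sim}. Again all $r(v_g)$ are known, and we have to compute $f(v)$. The congruence $\theta$ is abelian, so Lemma~\ref{lem:local} applies with $\beta=\theta$.

For a gate $g$, let $P_g\in\Pol_1\A$ be the composition of the operations on the path from $g$ to the output, with all side arguments replaced by their representatives. By Lemma~\ref{lem:path}, applied to the sets of pairwise linear twins, we can compute all the $P_g$. Put $u_g=v_g$ if $g$ is a source. Otherwise let $u_g$ be the operation at $g$ applied to the representatives of its arguments.

\emph{Type 2.} If the $\theta$-class of $f(r(v))$ in $U$ is a singleton, then $f(v)=f(r(v))$. Otherwise this class is a trace $N$. Overwrite the gates by their representatives, one at a time and in topological order. When we reach $g$, its value changes from $u_g$ to $r(v_g)$. The side arguments on the path above $g$ do not change, because the circuit is a tree, and they are $\theta$-related to their representatives. By the last claim of Lemma~\ref{lem:local}(2), we obtain in the vector space $N$
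\[
f(v)=f(r(v))+\sum_g\bigl(fP_g(u_g)-fP_g(r(v_g))\bigr).
\]
We compute this sum for every trace $N$, reading undefined summands as $0$, and select the correct one using $r(v)$.

\emph{Type 1.} Call $g$ \emph{live} if $fP_g$ is nonconstant on the $\theta$-class of $v_g$. If the output is not live, then $f(v)=f(r(v))$. So suppose that it is. The parent of a live gate is live, and by Lemma~\ref{lem:local}(1) no gate has two live children. Hence the live gates form a path that starts at the output.

Let $g$ be labelled by the operation $o$. Since $\theta$ is abelian, the polynomial $fP_g(o(\bar y))$ is sensitive to $y_i$ on the $\theta$-classes of the children if and only if the $i$-th child is live. By induction along the path, $f(v)=fP_g(v_g)$ for every live gate $g$. For the last live gate this equals $fP_g(u_g)$.

Whether $g$ is the last live gate can be read off from $P_g$, $r(v_g)$ and the same data for its children. There is exactly one such gate. So $\MOD_2$-gates can select the bits of $fP_g(u_g)$ for it.
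\end{proof}

For a group, the only monoid $L(e)$ is the group of maps $x\mapsto axb$. So the dividing line for formulas over groups is solvability, as in~\cite{Bar,BST}, whereas for circuits it is nilpotence.

\section{Circuit satisfiability and equivalence}\label{sec:csat}

Given two circuits $C,C'$ over $\A$, the problem $\CSAT(\A)$ asks whether they agree on some input, and $\CEQV(\A)$ asks whether they agree on all inputs. The argument of~\cite{BMMTT,Kom} now applies to all twin-solvable algebras.

\begin{cor}
Assume Conjecture~\ref{conj}. Then $\CSAT(\A)$ and $\CEQV(\A)$ can be solved in quasipolynomial time for every finite twin-solvable algebra $\A$.
\end{cor}

\begin{proof}
Fix $0\in A$, and let $s$ be the size of the instance. Suppose that $C(\bar a)=C'(\bar a)$ for some $\bar a$, and choose $\bar a$ with the least number $k$ of nonzero entries. Give the input gates at these entries the instructions $(i,0,a_i)$, and set the others to $0$. By minimality, the two resulting programs on $k$ bits agree only at $\bar1$. Theorem~\ref{thm:main}(1) then gives a $\CC[m]$-circuit of bounded depth and size $s^{O(1)}$ for the $k$-ary $\AND$. By Conjecture~\ref{conj}, $k\le(\log s)^{O(1)}$. So it suffices to test the $2^{(\log s)^{O(1)}}$ tuples with at most that many nonzero entries. For $\CEQV(\A)$, apply the same argument to the condition $C(\bar a)\ne C'(\bar a)$.
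\end{proof}

\end{document}
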